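\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\field}{{\bf k}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}

\title{A short proof of the rigidity of prime homology spheres minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $(d+1)$-connected graph whose closed vertex neighborhoods are all generically $d$-rigid remains generically $d$-rigid when any one edge is deleted. This gives a short, direct proof of Zheng's theorem that for $d\geq 4$ the same holds for the graph of every prime homology $(d-1)$-sphere with $g_2>0$.
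\end{abstract}

\section{Introduction}

This note is about graphs that stay rigid after losing an edge. We start with the basic terms and leave the others to Section 2. A \emph{$d$-embedding} of a graph $G=(V,E)$ is any map $p:V\to\R^d$. It is \emph{rigid} if every sufficiently close $d$-embedding with the same edge lengths has the same distances between all pairs of vertices. When the rigid $d$-embeddings form an open dense set, $G$ is said to be \emph{generically $d$-rigid}.

The rigidity of triangulated spheres has been studied since Cauchy's theorem on convex polyhedra. Gluck \cite{G} proved that triangulated $2$-spheres have generically $3$-rigid graphs, and Whiteley \cite{W2} treated simplicial polytopes of higher dimension. Kalai obtained the following theorem from Gluck's by coning and gluing, and Fogelsanger later extended it to all minimal cycles.

\begin{theorem}[\cite{K,F}]\label{thm:rigid}
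For $d\geq 3$, every homology $(d-1)$-sphere has a generically $d$-rigid graph.
\end{theorem}

Counting degrees of freedom, one deduces that a homology $(d-1)$-sphere $\Delta$ with $f_0$ vertices and $f_1$ edges satisfies $g_2(\Delta):=f_1-df_0+\binom{d+1}{2}\geq 0$. This is Kalai's proof of Barnette's lower bound \cite{B}. If $g_2(\Delta)>0$, some edge can be deleted without destroying rigidity. Not every edge need have this property, since stacking over a facet creates a vertex of degree $d$, all of whose edges are needed. Stacking also creates a missing facet. Calling $\Delta$ \emph{prime} if it has none, Nevo and Novinsky asked the following.

\begin{problem}[{\cite[Problem 2.11]{NN}}]\label{prob}
Suppose that $\Delta$ is a prime homology $(d-1)$-sphere, $d\geq 4$, other than the boundary of a simplex. Does its graph remain generically $d$-rigid after the deletion of an arbitrary edge?
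\end{problem}

Zheng \cite{Z} showed that it does. That proof is a double induction on $d$ and $g_2$. It uses the classifications of spheres with $g_2=0$ \cite{K} and $g_2=1$ \cite{NN}, edge contractions, bistellar flips, and decompositions into prime factors. A second proof, valid for all simplicial circuits, is due to Cruickshank, Jackson and Tanigawa \cite[Theorem 1.6]{CJT}. It rests on their characterization of global rigidity, which is proved using Fogelsanger's decomposition and a case of the vertex splitting conjecture (now settled in general by Cruickshank \cite{C}). Murai, Novik and Zheng \cite[Theorem 1.5]{MNZ} proved the analogous statement for simplicial polytopes in their natural embeddings.

We give a proof that uses no induction beyond Theorem \ref{thm:rigid}, no classification, and no operation on the complex. Take a \emph{maximal} clique $W$ containing the given edge, and move one vertex of $W$ to the barycenter of the others. In this position the edge is redundant already within $W$. By maximality, no vertex outside $W$ is adjacent to all of $W$. The neighborhoods of these vertices are therefore still in generic position, so they are still rigid, and together they hold $W$ rigid.

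Several ingredients come from earlier work. Gluing rigid vertex stars, and passing from a rigid subgraph to the whole graph, are techniques of Kalai \cite{K}. Nevo and Novinsky \cite[Proposition 2.10]{NN} glue the stars along a connected set of vertices, as we do, to show that every vertex participates in a stress. Special positions are a standard tool: Whiteley's vertex splitting \cite{W3} and Zheng's proof for $d=4$ both place two adjacent vertices at the same point. The stress carried by an affinely dependent clique is classical. To our knowledge, the use of a maximal clique and the resulting Proposition \ref{prop:graph} are new.

Section 2 collects the definitions and the standard facts that we use. The answer to Problem \ref{prob} (Theorem \ref{thm:main}) is proved in Section 3.

\section{Preliminaries}

All simplicial complexes are finite, and $G(\Delta)$ denotes the graph of a complex $\Delta$. Let $\Delta$ be pure of dimension $d-1$. Its faces with $d$ vertices are \emph{facets}, and those with $d-1$ vertices are \emph{ridges}. A \emph{missing facet} is a set of $d$ vertices that is not a face, although all of its proper subsets are. The \emph{link} of a face $\sigma$ is $\lk_\Delta\sigma=\{\tau\in\Delta:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}$.

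Fix a field $\field$. We call $\Delta$ a \emph{homology $(d-1)$-sphere} if the link of each face $\sigma$, the empty face included, has the $\field$-homology of a sphere of dimension $d-1-|\sigma|$. The vertex links of such a complex are homology $(d-2)$-spheres. For $d\geq 2$ it is also a \emph{pseudomanifold}: each ridge lies in exactly two facets, and any two facets are joined by a sequence of facets in which consecutive members share a ridge.

Let $G=(V,E)$ be a graph. We write $G|_U$ for the subgraph induced on $U\subseteq V$, and $G-e$ for $G$ with the edge $e$ deleted. The \emph{closed neighborhood} $N[v]$ consists of $v$ and its neighbors, and $N[C]=\bigcup_{v\in C}N[v]$ for $C\subseteq V$. A \emph{clique} is a set of pairwise adjacent vertices. The graph is \emph{$(d+1)$-connected} if it has at least $d+2$ vertices and cannot be disconnected by deleting at most $d$ of them. In that case all degrees are at least $d+1$.

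A $d$-embedding $p$ is \emph{generic on} $U\subseteq V$ if the $d|U|$ coordinates of the points $p(u)$, $u\in U$, are algebraically independent over $\Q$. It is \emph{generic} if it is generic on $V$. A \emph{motion} (that is, an infinitesimal motion) of $(G,p)$ is a map $m:V\to\R^d$ such that
\begin{equation}\label{eq:motion}
\langle p(u)-p(w),\,m(u)-m(w)\rangle=0
\end{equation}
for every edge $\{u,w\}$. An \emph{infinitesimal isometry} is a map $T(x)=Ax+t$ with $A$ skew-symmetric and $t\in\R^d$. Each map $m=T\circ p$ satisfies \eqref{eq:motion} for all pairs of vertices, and these motions are called \emph{trivial}. If there are no other motions, $(G,p)$ is \emph{infinitesimally rigid}. We will use that
\begin{equation}\label{eq:unique}
\begin{gathered}
\text{two infinitesimal isometries that agree at}\\
\text{$d$ affinely independent points are equal.}
\end{gathered}
\end{equation}
Indeed, their difference $Ax+t$ vanishes on a hyperplane, so $A$ has rank at most one. A skew-symmetric matrix has even rank, so $A=0$, and then $t=0$.

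Besides Theorem \ref{thm:rigid}, we quote two results from rigidity theory.

\begin{lemma}[\cite{AR1,AR2}]\label{lm:AR}
For a graph $G$ with at least $d+1$ vertices, the following are equivalent:
\begin{enumerate}
\item $G$ is generically $d$-rigid;
\item $(G,p)$ is infinitesimally rigid for every generic $d$-embedding $p$;
\item $(G,p)$ is infinitesimally rigid for some $d$-embedding $p$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Cone Lemma, \cite{W1}]\label{lm:cone}
Joining a new vertex to all vertices of a generically $(d-1)$-rigid graph produces a generically $d$-rigid graph.
\end{lemma}

Say that $G$ has \emph{$d$-rigid neighborhoods} if $G|_{N[v]}$ is generically $d$-rigid for every vertex $v$. When $G=G(\Delta)$, the cone over $G(\lk_\Delta v)$ is a spanning subgraph of $G|_{N[v]}$. Thus Theorem \ref{thm:rigid}, applied to the vertex links, and the Cone Lemma give the following.

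\begin{corollary}\label{cor:nbhd}
For $d\geq 4$, the graph of a homology $(d-1)$-sphere has $d$-rigid neighborhoods.
\end{corollary}

The last lemma of this section is the usual gluing argument. We include the proof because we will apply it to an embedding that is not generic.

\begin{lemma}\label{lm:glue}
Let $G$ be a graph with $d$-rigid neighborhoods and minimum degree at least $d$, and let $C$ be a nonempty set of vertices such that $G|_C$ is connected. If a $d$-embedding $p$ is generic on $N[v]$ for each $v\in C$, then $(G|_{N[C]},p)$ is infinitesimally rigid.
\end{lemma}

\begin{proof}
Let $m$ be a motion of $(G|_{N[C]},p)$. For each $v\in C$, the pair $(G|_{N[v]},p)$ is infinitesimally rigid by Lemma \ref{lm:AR}. Hence $m=T_v\circ p$ on $N[v]$ for some infinitesimal isometry $T_v$.

Let $u,v\in C$ be adjacent. Then $u$ has at least $d$ neighbors in $N[v]$. Otherwise we could give $u$ a nonzero velocity orthogonal to all of its edges in $G|_{N[v]}$ and keep the rest of $N[v]$ fixed; as at least $d$ vertices stay fixed, this motion would be nontrivial by \eqref{eq:unique}. So $T_u$ and $T_v$ agree at $d$ points of $p(N[v])$. These points are affinely independent, and thus $T_u=T_v$. Since $G|_C$ is connected, all the $T_v$ coincide, and $m$ is trivial.
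\end{proof}

\section{Proof of the main theorem}

Primeness enters only through the following known fact; see \cite[Section 3]{CJT} for a more general version. We reproduce the short argument.

\begin{lemma}\label{lm:conn}
Let $d\geq 3$. If $\Delta$ is a prime homology $(d-1)$-sphere with at least $d+2$ vertices, then $G(\Delta)$ is $(d+1)$-connected.
\end{lemma}

\begin{proof}
Suppose that deleting a set $S$ of at most $d$ vertices disconnects $G(\Delta)$. Let $C$ be the vertex set of one component, and let $x$ be a vertex of another. We work with chains modulo $2$, whatever the field $\field$ is. Let $z$ be the sum of the facets that meet $C$; they are all contained in $C\cup S$.

A ridge that meets $C$ lies in exactly two of these facets, so it cancels in $\partial z$. Hence $\partial z$ is a $(d-2)$-cycle in the full simplex on $S$. It follows that either $\partial z=0$, or $|S|=d$ and $\partial z=\partial S$. In the second case all proper subsets of $S$ are faces, so $S$ is a facet by primeness. Thus $z$ or $z+S$ is a nonzero $(d-1)$-cycle of $\Delta$ none of whose facets contains $x$. This is impossible: a cycle that contains one facet of a pseudomanifold contains all adjacent facets, and hence every facet.
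\end{proof}

The rest of the argument concerns graphs only.

\begin{proposition}\label{prop:graph}
Let $G=(V,E)$ be a $(d+1)$-connected graph with $d$-rigid neighborhoods. Then $G-e$ is generically $d$-rigid for every $e\in E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:glue} with $C=V$, the graph $G$ is generically $d$-rigid. It therefore suffices to find a set $U\supseteq e$ of at least $d+1$ vertices such that $G|_U-e$ is generically $d$-rigid. Indeed, at a generic embedding every motion of $G-e$ is then trivial on $U$. It thus satisfies \eqref{eq:motion} for $e$, so it is a motion of $G$ and is trivial.

Write $e=\{a,b\}$, and let $W$ be an inclusion-maximal clique containing $e$. If $|W|\geq d+2$, take $U=W$. At a generic embedding, a motion of $G|_W-e$ is trivial on each of the cliques $W\setminus\{a\}$ and $W\setminus\{b\}$. They share at least $d$ vertices, so the motion is trivial by \eqref{eq:unique}.

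Now let $|W|\leq d+1$. Since $|V|\geq d+2$, we may choose a component of $G|_{V\setminus W}$; call its vertex set $C$. Every $w\in W$ has a neighbor in $C$, since otherwise the set $W\setminus\{w\}$, of size at most $d$, would separate $w$ from $C$. Hence $N[C]=C\cup W$, and we take this set as $U$.

Choose $p$ generic on $V\setminus\{a\}$, and let $p(a)$ be the barycenter of the points $p(w)$, $w\in W\setminus\{a\}$. With $\lambda_a=1-|W|$ and $\lambda_w=1$ for the other $w\in W$, we have
\begin{equation}\label{eq:dep}
\sum_{w\in W}\lambda_w=0,\qquad \sum_{w\in W}\lambda_w\,p(w)=0,
\end{equation}
and no $\lambda_w$ is zero.

We first show that $(G|_U,p)$ is infinitesimally rigid. For any $w\in W$, \eqref{eq:dep} expresses $p(w)$ as a rational linear combination of the other points. So the $d(|V|-1)$ coordinates of $p$ on $V\setminus\{w\}$ generate the same field as those on $V\setminus\{a\}$. This field has transcendence degree $d(|V|-1)$ over $\Q$, and hence $p$ is generic on $V\setminus\{w\}$. By the maximality of $W$, each $v\in C$ is nonadjacent to some $w\in W$, that is, $N[v]\subseteq V\setminus\{w\}$. Thus $p$ is generic on $N[v]$ for each $v\in C$, and Lemma \ref{lm:glue} applies.

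Next we delete $e$. By \eqref{eq:dep}, $\sum_{w\in W}\lambda_w(p(u)-p(w))=0$ for every $u\in W$. Consequently, every map $m:U\to\R^d$ satisfies
\begin{multline*}
\sum_{\{u,w\}\subseteq W}\lambda_u\lambda_w\,\langle p(u)-p(w),\,m(u)-m(w)\rangle\\
=\sum_{u\in W}\lambda_u\Big\langle \sum_{w\in W}\lambda_w\big(p(u)-p(w)\big),\,m(u)\Big\rangle=0.
\end{multline*}
Since $W$ is a clique and $\lambda_a\lambda_b\neq 0$, equation \eqref{eq:motion} for $e$ follows from the equations for the other edges in $W$. So $(G|_U-e,p)$ has the same motions as $(G|_U,p)$, and it is infinitesimally rigid. By Lemma \ref{lm:AR}, $G|_U-e$ is generically $d$-rigid.
\end{proof}

\begin{theorem}[Zheng \cite{Z}]\label{thm:main}
Let $\Delta$ be a prime homology $(d-1)$-sphere, where $d\geq 4$. If $\Delta$ has at least $d+2$ vertices, and in particular if $g_2(\Delta)>0$, then $G(\Delta)-e$ is generically $d$-rigid for every edge $e$ of $\Delta$.
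\end{theorem}

\begin{proof}
We have $f_0\geq d$ and $g_2(\Delta)\leq\binom{f_0}{2}-df_0+\binom{d+1}{2}=\binom{f_0-d}{2}$, so $g_2(\Delta)>0$ does imply $f_0\geq d+2$. The graph $G(\Delta)$ is $(d+1)$-connected by Lemma \ref{lm:conn} and has $d$-rigid neighborhoods by Corollary \ref{cor:nbhd}. Now apply Proposition \ref{prop:graph}.
\end{proof}

\begin{remark}
We used only that $\Delta$ is a prime pseudomanifold with at least $d+2$ vertices whose vertex links have generically $(d-1)$-rigid graphs. By Fogelsanger's theorem \cite{F}, the condition on links holds for all normal pseudomanifolds of dimension $d-1\geq 3$. The same proof therefore covers this larger class, for which the result was known from \cite{CJT}.
\end{remark}

\begin{remark}
Counting the edges of $G(\Delta)-e$ shows that, for $d\geq 4$, a prime homology $(d-1)$-sphere with at least $d+2$ vertices has $g_2\geq 1$. This is the prime case of Kalai's theorem \cite{K} that homology spheres of these dimensions with $g_2=0$ are stacked. That theorem is an ingredient of the proof in \cite{Z}, whereas here its prime case is a consequence.
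\end{remark}

\end{document}
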